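\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dH}{\delta_H}

\title{A short proof of the $L_1$ distortion bound\\ for negative type diversities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A diversity measures the spread of each finite set of points, much as a metric measures the spread of a pair. Wu, Bryant and Tupper showed that a negative type diversity on $n$ points can require distortion $\Omega(\sqrt{\log n})$ to embed into $L_1$. Their proof depends on an isoperimetric theorem for Johnson graphs. We give a short, self-contained proof which uses instead Enflo's inequality for the cube, an immediate consequence of Parseval's identity. The proof applies to the same diversity and improves the bound by a factor of more than seven.
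\end{abstract}

\section{Introduction} \label{sec:intro}

A finite metric has \emph{negative type} when its square root embeds isometrically into Euclidean space. Schoenberg \cite{Schoenberg} identified these as the metrics whose distance matrix is negative semidefinite on vectors with zero sum. Following the work of Linial et al.\ \cite{LLR}, embeddings of metrics into $L_1$ became a standard route to approximation algorithms for \textsc{Sparsest Cut}, and negative type metrics proved especially useful. Arora et al.\ \cite{ALN} embedded every $n$-point negative type metric into $L_1$ with distortion $O(\sqrt{\log n}\log\log n)$, while Naor and Young \cite{NY} showed that $\Omega(\sqrt{\log n})$ can be necessary.

Bryant and Tupper \cite{BT12,BT14} extended the embedding approach from graphs to hypergraphs by replacing metrics with \emph{diversities}. A diversity $(X,\delta)$ consists of a set $X$ and a real function $\delta$ on its finite subsets such that
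\begin{quotation}
\noindent (D1) $\delta(A)=0$ when $|A|\leq 1$, and $\delta(A)>0$ otherwise;\\
(D2) $\delta(A\cup C)\leq\delta(A\cup B)+\delta(B\cup C)$ whenever $B$ is non-empty.
\end{quotation}
All our diversities are finite. We call $(X,\delta_1)$ \emph{$L_1$-embeddable} if there are functions $f_1,\ldots,f_N:X\to\R$ with
\begin{equation}
\delta_1(A)=\sum_{j=1}^N\Big(\max_{a\in A}f_j(a)-\min_{a\in A}f_j(a)\Big) \label{eq:L1}
\end{equation}
for all non-empty $A\subseteq X$. A diversity $(X,\delta)$ embeds into $L_1$ \emph{with distortion $\alpha$} if $\delta\leq\delta_1\leq\alpha\delta$ for some such $\delta_1$. The least possible $\alpha$ is denoted $k_1(\delta)$. Further results on these embeddings appear in \cite{JS}.

Wu, Bryant and Tupper \cite{WBT} carried Schoenberg's condition over to diversities. The resulting class has since been related to strongly submodular functions \cite{BT26}.

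\begin{dfn} \label{def:neg}
A finite diversity $(X,\delta)$ has \emph{negative type} if
\[\sum_{A,B}\bx_A\bx_B\,\delta(A\cup B)\leq 0\]
whenever $\bx$ is a real vector, indexed by the non-empty subsets of $X$, whose entries sum to zero.
\end{dfn}

The distortion theorem of \cite{WBT} concerns the set $\sX=\binom{[2m]}{m}$ of $m$-element subsets of $[2m]=\{1,\ldots,2m\}$, with $\dH(\emptyset)=0$ and
\[\dH(\sA)=\Big|\bigcup_{A\in\sA}A\Big|-m\]
for non-empty $\sA\subseteq\sX$. This diversity has negative type, and Theorem~11 of \cite{WBT} states that, for $m>2$,
\begin{equation}
k_1(\dH)\geq\frac{m}{4+20\sqrt{2m}}. \label{eq:WBT}
\end{equation}
The proof given there, the only one we know of, compares pairs of points with the families $\binom{B}{m}$ for $|B|=m+1$. It needs a lower bound on the number of these families split by an arbitrary cut. That bound is deduced, by a counting argument, from the vertex-isoperimetric inequality of Christofides et al.\ \cite{CEK}, which in turn rests on an induction with several pages of estimates.

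Here we prove that $k_1(\dH)\geq\sqrt{m}/4$ (Theorem~\ref{thm:main}), which implies \eqref{eq:WBT}. We make two changes to the strategy. The first is to take $|B|$ close to $m+\sqrt m$. At that scale an elementary quadratic inequality is already strong enough, and no isoperimetric theorem is required. The second is to use only a collection of sets $B$ indexed by a cube, comparing each with its antipode. This removes the Johnson graph and all of the counting.

The example, the families $\binom{B}{m}$, and the observation that families on opposite sides of a cut must be far apart all come from \cite{WBT}. The reduction to cuts is from \cite{BT14}. The quadratic inequality is due to Enflo \cite{Enflo}, and applying such an inequality to a truncated distance function is the method of Alon and Milman \cite{AM}. A related $\sqrt{\log n}$ gap for vertex separators was found by Feige et al.\ \cite{FHL}. We prove everything that we use.

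In Section~\ref{sec:example} we check directly that $(\sX,\dH)$ has negative type. In Section~\ref{sec:ineq} we derive an inequality satisfied by every $L_1$-embeddable diversity. In Section~\ref{sec:L1} we substitute the example into this inequality and read off the bound.

\section{A diversity of negative type} \label{sec:example}

The following is Proposition~9 of \cite{WBT}, where it is obtained from a universal embedding theorem. It can also be verified from the definitions.

\begin{prop} \label{prop:neg}
$(\sX,\dH)$ is a diversity of negative type.
\end{prop}
\begin{proof}
Write $S(\sA)$ for the union of the members of $\sA$. Two distinct $m$-sets have a union of size greater than $m$, which gives (D1). For (D2), let $P=S(\sA\cup\sB)$ and $Q=S(\sB\cup\sC)$. If $\sB\neq\emptyset$ then $|P\cap Q|\geq m$, so
\[\dH(\sA\cup\sC)\leq|P\cup Q|-m\leq(|P|-m)+(|Q|-m)=\dH(\sA\cup\sB)+\dH(\sB\cup\sC).\]

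For $i\in[2m]$ put $e_i(\sA)=1$ if $i\notin S(\sA)$, and $e_i(\sA)=0$ otherwise. For non-empty $\sA$ and $\sB$ we have $\dH(\sA\cup\sB)=m-\sum_i e_i(\sA)e_i(\sB)$. Hence, for $\bx$ as in Definition~\ref{def:neg},
\[\sum_{\sA,\sB}\bx_{\sA}\bx_{\sB}\,\dH(\sA\cup\sB)=-\sum_{i=1}^{2m}\Big(\sum_{\sA}\bx_{\sA}e_i(\sA)\Big)^2\leq 0. \qedhere\]
\end{proof}

\section{An inequality for $L_1$-embeddable diversities} \label{sec:ineq}

For $z,w\in\{-1,1\}^d$ let $\rho(z,w)$ be the number of coordinates in which $z$ and $w$ differ. We write $z^i$ for $z$ with its $i$th coordinate negated, and $\E$ for the average over all $z\in\{-1,1\}^d$. We begin with Enflo's inequality \cite{Enflo} and its standard Fourier proof.

\begin{lem} \label{lem:enflo}
Every function $g:\{-1,1\}^d\to\R$ satisfies
\[\E\big(g(z)-g(-z)\big)^2\leq\sum_{i=1}^d\E\big(g(z)-g(z^i)\big)^2.\]
\end{lem}
\begin{proof}
Expand $g(z)=\sum_{T\subseteq[d]}a_T\prod_{i\in T}z_i$ in the orthonormal basis of monomials. By Parseval's identity, the left side is $4\sum_{|T|\text{ odd}}a_T^2$ and the right side is $4\sum_T|T|\,a_T^2$.
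\end{proof}

We now transfer this inequality from points to overlapping sets.

\begin{lem} \label{lem:sets}
Let $d$ and $k$ be positive integers with $d\leq(k+1)^2$. Suppose that the subsets $A_z$ of a finite set $X$, indexed by $z\in\{-1,1\}^d$, satisfy
\begin{equation}
A_z\cap A_w\neq\emptyset\quad\text{whenever}\quad\rho(z,w)\leq k. \label{eq:overlap}
\end{equation}
Then for every $L_1$-embeddable diversity $(X,\delta_1)$,
\[\E\,\delta_1(A_z\cup A_{-z})\leq 4\,\E\,\delta_1(A_z).\]
\end{lem}
\begin{proof}
For $U\subseteq X$ define the cut function $\delta_U$ by $\delta_U(A)=1$ if $A$ meets both $U$ and $X\setminus U$, and $\delta_U(A)=0$ otherwise. The $j$th term of \eqref{eq:L1} equals $\int_{\R}\delta_{\{f_j>t\}}(A)\,dt$, so $\delta_1$ is a non-negative combination of cut functions. It therefore suffices to prove the inequality for a single $\delta_U$.

Put $c(z)=\delta_U(A_z)$ and
\[g(z)=\min\Big(\{k+1\}\cup\{\rho(z,w):A_w\subseteq U\}\Big).\]
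If $c(z)=0$ then either $A_z\subseteq U$, in which case $g(z)=0$, or $A_z\cap U=\emptyset$, in which case $g(z)=k+1$ by \eqref{eq:overlap}. We claim that, for all $z$ and $i$,
\begin{align}
\delta_U(A_z\cup A_{-z})&\leq c(z)+c(-z)+\frac{\big(g(z)-g(-z)\big)^2}{(k+1)^2}, \label{eq:diagonal}\\
\big(g(z)-g(z^i)\big)^2&\leq c(z)+c(z^i). \label{eq:edge}
\end{align}

For \eqref{eq:diagonal} we may assume that the left side is $1$ and that $c(z)=c(-z)=0$. Then one of $A_z,A_{-z}$ lies in $U$ and the other is disjoint from $U$, so the fraction equals $1$.

For \eqref{eq:edge}, the triangle inequality for $\rho$ gives $|g(z)-g(z^i)|\leq 1$, so we may assume that $c(z)=c(z^i)=0$. Then $g(z)$ and $g(z^i)$ both lie in $\{0,k+1\}$. As they differ by at most $1$ and $k\geq 1$, they are equal.

Averaging \eqref{eq:diagonal}, and then applying Lemma~\ref{lem:enflo} followed by \eqref{eq:edge}, we obtain
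\[\E\,\delta_U(A_z\cup A_{-z})\leq 2\,\E\,c(z)+\frac{2d}{(k+1)^2}\,\E\,c(z)\leq 4\,\E\,\delta_U(A_z). \qedhere\]
\end{proof}

\section{$L_1$ embedding} \label{sec:L1}

It remains to find families in $\sX$ which overlap as in \eqref{eq:overlap} and have small diversity, but whose antipodal unions have large diversity.

\begin{thm} \label{thm:main}
For every $m\geq 2$, the distortion needed to embed $(\sX,\dH)$ into $L_1$ satisfies
\[k_1(\dH)\geq\frac{\sqrt m}{4}>\frac{m}{4+20\sqrt{2m}}.\]
\end{thm}
\begin{proof}
Let $k=\lfloor\sqrt m\rfloor$ and $d=m-k$, so that $k\geq 1$ and $1\leq d<(k+1)^2$. For $z\in\{-1,1\}^d$, form $B_z$ from $[2m]$ by deleting, for each $i\in[d]$, the element $i$ if $z_i=1$ and the element $m+i$ if $z_i=-1$. Then
\[|B_z|=m+k,\qquad|B_z\cap B_w|=m+k-\rho(z,w),\qquad B_z\cup B_{-z}=[2m].\]
Let $\sA_z=\binom{B_z}{m}\subseteq\sX$. If $\rho(z,w)\leq k$ then $B_z\cap B_w$ contains an $m$-set, and so these families satisfy \eqref{eq:overlap}. The members of $\sA_z$ have union $B_z$, giving
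\[\dH(\sA_z)=k,\qquad\dH(\sA_z\cup\sA_{-z})=m.\]
Suppose that $\delta_1$ is $L_1$-embeddable and $\dH\leq\delta_1\leq\alpha\dH$. By Lemma~\ref{lem:sets},
\[m\leq\E\,\delta_1(\sA_z\cup\sA_{-z})\leq 4\,\E\,\delta_1(\sA_z)\leq 4\alpha k\leq 4\alpha\sqrt m.\]
Hence $\alpha\geq\sqrt m/4$. Finally, $m/(4+20\sqrt{2m})<\sqrt m/(20\sqrt2)<\sqrt m/28$.
\end{proof}

Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:neg} and the estimate $\binom{2m}{m}\leq 4^m$, we recover Corollary~12 of \cite{WBT} with an explicit constant.

\begin{cor} \label{cor:log}
Let $m\geq 2$ and $n=\binom{2m}{m}$. Some negative type diversity on $n$ points requires distortion at least $\sqrt{(\log_2 n)/32}$ to embed into $L_1$.
\end{cor}

\section{Open problems}

We have not determined the order of growth of $k_1(\dH)$. Taking the functions in \eqref{eq:L1} to be the $2m$ membership indicators gives $\delta_1(\sA)=|\bigcup_{A\in\sA}A|-|\bigcap_{A\in\sA}A|$, which lies between $\dH(\sA)$ and $2m\,\dH(\sA)$. Thus $\sqrt m/4\leq k_1(\dH)\leq 2m$, and it is natural to ask whether the lower bound has the correct order.

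More generally, Wu, Bryant and Tupper \cite{WBT} ask how large $k_1(\delta)$ can be for a negative type diversity on $n$ points. Our argument changes only the constant in their lower bound. We do not know whether any such diversities need distortion of larger order than $\sqrt{\log n}$.

\end{document}
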